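\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large\bf Sharp Rates in the Flux-Across-Surfaces Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
According to the flux-across-surfaces theorem, the flux of a scattering state
through a sphere of radius $R$ becomes outgoing as $R\to\infty$, and its time
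integral reproduces the outgoing momentum distribution. We determine how fast
this happens. For potentials decaying faster than $|\bx|^{-4}$, and without an
energy cutoff, we find the first correction, of order $R^{-1}$, and prove that
the total inward flux is $\kappa R^{-3}+o(R^{-3})$. The constant $\kappa$ is an
explicit integral over the nodal surfaces of the outgoing wave function. For
every such potential it is positive for some states. Vortex lines contribute at
order $R^{-4}$. Zero-energy resonances and eigenvalues are allowed if the
potential decays faster than $|\bx|^{-7}$.

\section{Introduction}

Detectors stand at a large distance from the target and click at random times.
For this reason Combes, Newton and Shtokhamer \cite{CNS} proposed to base the
cross section on the flux through a distant sphere, instead of Dollard's
probability of being in a cone at a late time \cite{Dollard}. Let
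$H=H_0+V$ with $H_0=-\Delta/2$ on $L^2(\R^3)$, let $\psi_t=e^{-iHt}\psi$ be a
scattering state, and let $\bj=\IM\psi_t^*\nabla\psi_t$. Its outgoing wave
function in momentum space is
\[
g=\widehat{\Omega_-^\dagger\psi},\qquad
\Omega_-=\operatorname*{s-lim}_{t\to\infty}e^{iHt}e^{-iH_0t}.
\]
The flux-across-surfaces theorem states that for every cone $C$
\begin{equation}\label{FAS}
\lim_{R\to\infty}\int_T^\infty\!dt\int_{C\cap\partial B_R}\!\bj\cdot\bn\,d\sigma
=\lim_{R\to\infty}\int_T^\infty\!dt\int_{C\cap\partial B_R}\!|\bj\cdot\bn|\,d\sigma
=\int_C|g|^2d^3v .
\end{equation}

Daumer, D\"urr, Goldstein and Zangh\`\i\ \cite{DDGZ} proved (\ref{FAS}) for $V=0$
and Schwartz data. Amrein and Zuleta \cite{AZ} and Amrein and Pearson \cite{AP}
treated short and long range potentials with an energy cutoff. Teufel, D\"urr and
M\"unch-Berndl \cite{TDM} removed the cutoff for potentials decaying faster than
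$|\bx|^{-4}$, and D\"urr, Moser and Pickl \cite{DMP} did so under conditions on
$\psi$ itself. Nagao \cite{Nagao} obtained the limit of the signed flux for decay
faster than $|\bx|^{-3}$. Point interactions and zero-energy resonances were
treated in \cite{PT,DP}. Kaimal and Tumulka \cite{KT} have recently derived the
same limit from models of the detectors.

These versions of (\ref{FAS}) concern the limit. They do not give the size of the
error, nor the amount of flux which still points inward at a finite distance.
The second quantity matters because the flux can serve as a probability only to
the extent that it is nonnegative. We shall find the leading asymptotics of both.
Corrections in powers of $1/R$ are known for stationary waves \cite{Wilcox,KS},
and it is known that backflow occurs near zeros of a wave \cite{Berry}. We know
of no earlier determination of the rates in (\ref{FAS}), even for $V=0$.

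The answer can be guessed from free motion. There
\[
\psi_t(\bx)=(it)^{-3/2}e^{i|\bx|^2/2t}g_t(\bx/t),\qquad
g_t=e^{-i\Delta/2t}g\approx g-\frac{i}{2t}\Delta g .
\]
Label the place and time of a crossing of $\partial B_R$ by $\bv=\bx/t$, so that
$1/t=v/R$ with $v=|\bv|$. The flux per volume $d^3v$ is then
\begin{equation}\label{heur}
|g_t|^2+R^{-1}\IM g_t^*\partial_vg_t .
\end{equation}
This differs from $|g|^2$ at order $R^{-1}$, but it can be negative only where
$|g|=O(R^{-1})$, and there both terms are $O(R^{-2})$. Around a nodal surface of
$g$ this region is a layer of thickness $R^{-1}$, which suggests an inward flux
of order $R^{-3}$. Around a nodal line it is a tube of cross section $R^{-2}$,
which suggests $R^{-4}$.

A proof has to overcome three difficulties. The zeros of $g$ may be degenerate
and may accumulate. With a potential, $g$ has few derivatives and may be singular
at the origin. Finally, the estimates must hold for arbitrarily slow particles.
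We handle the first by a partial integration which bounds the contribution of all
degenerate zeros at once. For the other two we write $\psi_t$ along each ray as a
one-dimensional wave packet whose amplitude is regular through zero momentum.

\section{The Flux-Across-Surfaces Theorem with Rates}

We write $\bx=r\omega$ and $\bv=v\omega$ with $\omega\in S^2$, and put
$y=|\by|$, $d=|\bx-\by|$, $\jp{s}=(1+s^2)^{1/2}$ and $s_\pm=\max(\pm s,0)$. A cone
is a set $C=\{v\omega:v>0,\ \omega\in\Sigma\}$ with $\Sigma\subset S^2$ a Borel set.
The letter $c$ denotes constants independent of $R$, $\bx$, $v$ and $k$. For a
function $h$ of one variable, $[h]_\alpha(k)$ is its norm in the H\"older space
$C^\alpha[k-1,k+1]$.

The potential is real, with
\begin{equation}\label{V}
V\in L^2(\R^3),\qquad |V(\by)|\le c\,y^{-\beta}\ \text{ for large }y,\qquad\beta>4 .
\end{equation}
For $\IM k\ge0$ let $G_0(k)$ be the operator with kernel $e^{ikd}/2\pi d$. We use
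the following standard facts \cite{Ikebe,Agmon,IJ,Goldberg,RS}. The operator $H$
is self-adjoint on $D(H_0)$ and has finitely many negative eigenvalues and no
positive ones. The wave operators exist and are complete. For real $k\ne0$ the
equation $h+G_0(k)Vh=0$ has no bounded solution $h\neq0$. The resolvent
$G(k)=(H-k^2/2)^{-1}=(1+G_0(k)V)^{-1}G_0(k)$ extends from $\IM k>0$ to these $k$,
and for $\Psi\in L^1\cap L^2$ and $k>0$
\begin{equation}\label{GFT}
\widehat{\Omega_-^\dagger\Psi}(k\omega)
=(2\pi)^{-3/2}\int e^{-ik\omega\cdot\by}\,(\Psi-VG(k)\Psi)(\by)\,d^3y .
\end{equation}
Zero is called \emph{regular} if $h+G_0(0)Vh=0$ has no bounded solution $h\ne0$
either, that is, if zero is neither an eigenvalue nor a resonance.

We assume that zero is regular or that $\beta>7$. In the first case fix
$m\in(2,3)$ with $m<\beta-2$. Otherwise fix $m\in(2,3)$ with $m<\beta-5$. Put
$\theta=(m-1)/2\in(\frac12,1)$. A state is \emph{admissible} if
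\begin{equation}\label{adm}
\psi\in\mathcal H_{ac}(H)\cap D(H^3),\qquad
\jp{r}^{\beta-1/2}H^j\psi\in L^2\quad(j=0,1,2,3).
\end{equation}

The flux at times $t\ge1$ is described by the density
\[
\rho_R(v\omega)=R^3v^{-4}\,\omega\cdot\bj(R\omega,\,t=R/v)\quad(0<v\le R),
\qquad\rho_R=0\quad(v>R),
\]
for which $\bj\cdot\bn\,d\sigma\,dt=\rho_R\,d^3v$. Finally, let $Z(\omega)$ be the
set of $v>0$ with $g(v\omega)=0$ and $\partial_vg(v\omega)\ne0$, and define
\begin{equation}\label{kappa}
\kappa(C)=\frac43\int_\Sigma d\Omega\sum_{v\in Z(\omega)}
v^2|\partial_vg|^2\,(\gamma-\gamma^2)_+^{3/2},\qquad
\gamma=-\frac v2\,\RE\frac{\Delta g}{\partial_vg}.
\end{equation}

\begin{theorem}\label{main}
Let $\psi$ be admissible and $T\in\R$. Then $g\in C^2(\R^3\setminus\{0\})$, and the
following holds as $R\to\infty$.

{\rm(a)} The function $\rho^{(1)}=\nabla\cdot(v\,\IM g^*\nabla g)$ is integrable, and
\[
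\|\rho_R-|g|^2-R^{-1}\rho^{(1)}\|_{L^1(\R^3)}=O(R^{-m/2}).
\]
Uniformly in $C$,
\[
\int_T^\infty\!dt\int_{C\cap\partial B_R}\!\bj\cdot\bn\,d\sigma
=\int_C|g|^2d^3v+\frac1R\int_C\rho^{(1)}d^3v+O(R^{-m/2}).
\]

{\rm(b)} The constant $\kappa(\R^3)$ is finite, and uniformly in $C$
\[
N_R(C):=\int_T^\infty\!dt\int_{C\cap\partial B_R}(\bj\cdot\bn)_-\,d\sigma
=\kappa(C)\,R^{-3}+o(R^{-3}).
\]

{\rm(c)} Let $\eta\in C_c(\R^3\setminus\{0\})$, and suppose that
$D=|\nabla\RE g\times\nabla\IM g|$ is nonzero at every zero of $g$ in the support
of $\eta$. Then, with $d\ell$ denoting arc length,
\[
R^4\int\eta\,(\rho_R)_-\,d^3v\ \longrightarrow\
\frac{\pi}{32}\int_{\{g=0\}}\eta\,\frac{|\partial_vg|^4}{D}\,d\ell .
\]

{\rm(d)} For every $V$ as above there is an admissible state with $\kappa(\R^3)>0$.
\end{theorem}

\begin{remark}
The two flux integrals in (\ref{FAS}) differ by $2N_R(C)$, so the theorem implies
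(\ref{FAS}). For $V=0$ every Schwartz function is admissible, which gives the
theorem of \cite{DDGZ}. Since $\beta$ may be lowered to at most $9/2$ when zero is
regular, our hypotheses also admit all potentials of \cite{DMP} and, up to a
translation in time, all the states of their Corollary 1.
\end{remark}

\begin{remark}
Here are three examples with $V=0$; the states are not normalized. For
$g=e^{-i\bb\cdot\bv-v^2}$ and $C=\{\bb\cdot\bv>0\}$, Gauss' theorem gives
$\int_C\rho^{(1)}=|\bb|\int_{\R^2}ve^{-2v^2}d^2v$, so the order $R^{-1}$ in (a) is
attained. For $g=(1-v^2)e^{-v^2}$ we have $\gamma=\frac12$ on the nodal sphere and
$\kappa(\R^3)=8\pi/3e^2$. For the two-slit state $g=\cos(\bb\cdot\bv)e^{-v^2}$ we
have $\gamma=2v^2$ on the dark fringes, so $\kappa$ comes from their parts with
$v^2<\frac12$.

In general $\kappa=0$ if the zero set of $g$ has area zero. The situation in (c) is
generic: if the outgoing wave function $h$ of another admissible state has no zero
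on the support of $\eta$, then by Sard's theorem (c) applies to $g+zh$ for almost
every $z\in\mathbb C$.
\end{remark}

We begin by isolating what is needed about the flux along a single ray.

\begin{definition}\label{profile}
Let $a\in C^2[0,\infty)$ and $p\in C[0,\infty)$ satisfy
$|a|+|a'|+|a''|+|p|\le c\jp v^{-2}$, and let $p(0)=0$ if $a(0)=0$. Functions $J_R$
on $(0,R]$ have the \emph{profile} $(a,p)$ if, for large $R$,
$J_R=|u|^2+R^{-1}\IM u^*w$ with functions $u=u_R$, $w=w_R$ satisfying
\begin{equation}\label{uw}
|u-a-R^{-1}p|\le cR^{-m/2}\jp v^{-1},\qquad
|w-a'|\le cR^{-\theta}v^{\theta-1}\jp v^{1-2\theta}.
\end{equation}
\end{definition}

\begin{lemma}\label{model}
If $J_R$ has the profile $(a,p)$, then
\begin{equation}\label{m1}
\int_0^R\bigl|J_R-|a|^2-R^{-1}(2\RE a^*p+\IM a^*a')\bigr|\,dv\le cR^{-m/2},
\end{equation}
\begin{equation}\label{m2}
\lim_{R\to\infty}R^3\!\int_0^R(J_R)_-\,dv
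=\frac43\sum_{v>0:\ a=0,\ a'\ne0}|a'|^2(\gamma-\gamma^2)_+^{3/2},
\qquad\gamma=\IM\frac p{a'} .
\end{equation}
The constant in (\ref{m1}), and an upper bound for $R^3\int_0^R(J_R)_-$, depend only
on $m$ and the constants in Definition \ref{profile}.
\end{lemma}

\begin{proof}
As $\frac12<\theta<1$, (\ref{uw}) gives $\|u-a-p/R\|_2\le cR^{-m/2}$ and
$\|w-a'\|_2\le cR^{-\theta}$ on $(0,R)$. The Schwarz inequality yields (\ref{m1}).

For (\ref{m2}) we complete the square:
\begin{equation}\label{square}
J_R=\Bigl|u-\frac{iw}{2R}\Bigr|^2-\frac{|w|^2}{4R^2}.
\end{equation}
Thus $(J_R)_-\le|w|^2/4R^2$, and $J_R<0$ implies $|u|<|w|/R$. Put
$\epsilon_R=R^{-(2\theta-1)/4}$. On the set where $|w-a'|>\epsilon_R|a'|$, both $|w|$
and $|a'|$ are at most $2|w-a'|/\epsilon_R$. Replacing $w$ by $a'$ on this set
therefore changes $\int(J_R)_-$ by at most $c\epsilon_R^{-2}R^{-2-2\theta}=o(R^{-3})$.
So we may assume that $|w-a'|\le\epsilon_R|a'|$ everywhere. Then, for a constant $L$,
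\begin{equation}\label{neg}
(J_R)_-\le R^{-2}|a'|^2\,\mathbf 1_{\{|a|\le L/R\}}.
\end{equation}

Next we control the places where $a'$ is small. Let
$\tau_\delta(s)=\max(-\delta,\min(s,\delta))$, and let $h$ be $\RE a$ or $\IM a$. For
$\delta,\lambda>0$ a partial integration gives
\[
\int_{|h|\le\delta,\,|h'|\le\lambda}h'^2
\le\int_0^\infty(\tau_\delta\circ h)'\,(\tau_\lambda\circ h')
\le\delta\Bigl(\min(\lambda,|h'(0)|)+\int_{|h'|\le\lambda}|h''|\Bigr).
\]
Adding the two cases, we obtain
\begin{equation}\label{degenerate}
\int_{|a|\le\delta,\,|a'|\le\lambda}|a'|^2\,dv\le\delta\,\Gamma(\lambda),
\qquad\Gamma\le c,\qquad\lim_{\lambda\to0}\Gamma(\lambda)=0 .
\end{equation}
The limit is zero because $h''=0$ almost everywhere on $\{h'=0\}$. With
$\delta=L/R$ and $\lambda\to\infty$, (\ref{neg}) and (\ref{degenerate}) give the
uniform bound.

Now fix $\lambda>0$. The set $\{|a'|\ge\lambda\}$ is compact and contains only
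finitely many zeros $v_i$ of $a$. For large $R$, compactness forces each of its
points with $|a|\le L/R$ into a neighborhood of some $v_i$ on which
$|a(v)|\ge\lambda|v-v_i|/2$. Such a point thus lies within $2L/\lambda R$ of $v_i$.
Put $q=p(v_i)/a'(v_i)$. By (\ref{uw}), uniformly for bounded $U$,
\begin{align*}
R^2J_R(v_i+U/R)\ \longrightarrow\ &|a'(v_i)|^2\bigl(|U+q|^2-\IM q\bigr)\\
=\ &|a'(v_i)|^2\bigl((U+\RE q)^2+\gamma^2-\gamma\bigr).
\end{align*}
If $v_i=0$, then $q=0$ and the limit is nonnegative. If $v_i>0$, its negative part
has the integral $\frac43|a'(v_i)|^2(\gamma-\gamma^2)_+^{3/2}$. Hence all limit
points of $R^3\int(J_R)_-$ lie between $S_\lambda$ and $S_\lambda+L\Gamma(\lambda)$,
where $S_\lambda$ is the part of the sum in (\ref{m2}) with $|a'|\ge\lambda$. Let
$\lambda\to0$.
\end{proof}

We have to show that $v^2\rho_R$ has a profile on every ray. Put
\[
\Psi=(H+1)^2\psi,\qquad W=|\Psi|+|V|/\jp y .
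\]
For $\sigma<\beta-\frac12$ the function $\jp y^\sigma W$ is in $L^2$ and is bounded
outside a ball. For $\Psi$ the boundedness follows from (\ref{adm}) and the
interior elliptic estimate on unit balls. Consequently, for $0\le\tau<\beta-2$,
\begin{equation}\label{W}
\sup_\bx\int\jp y^\tau\Bigl(1+\frac{\jp r}{d}\Bigr)W\,d^3y<\infty,\qquad
\int\jp y^\tau\frac r{d^2}\,W\,d^3y\le c\quad(r\text{ large}).
\end{equation}
To see this, choose $\sigma>\tau+\frac32$. Then $\jp y^\tau W\in L^1$, and by the
Schwarz inequality the region $d<\jp r/2$ contributes $O(\jp r^{3/2+\tau-\sigma})$ to
the first integral. For the second, use the first where $d\ge1$ and the pointwise
bound on $W$ where $d<1$.

Let $M_k$ be multiplication by $e^{ikr}/\jp r$, and let $C_b$ be the space of bounded
continuous functions on $\R^3$. Removing the phase $e^{ikr}$ from the resolvent is
a device used in \cite{GS}, and the threshold structure described in the next
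lemma goes back to Jensen and Kato \cite{JK}. We prove the version that we need.

\begin{lemma}\label{resolvent}
The function $f(k)=kM_k^{-1}G(k)\Psi$ extends to a map $\R\to C_b$ with
$[f]_m(k)\le c\jp k$. The function $\phi=M_0f(0)$ is a complex multiple of a real
function, and either $\phi=0$ or $\int V\phi\ne0$.
\end{lemma}

\begin{proof}
We have $f=k(1+K)^{-1}b$ with $K(k)=M_k^{-1}G_0(k)VM_k$ and
$b(k)=M_k^{-1}G_0(k)\Psi$. The kernel of $K(k)$ is
\[
\frac{\jp r\,V(\by)}{2\pi d\,\jp y}\,e^{ik(d+y-r)},\qquad0\le d+y-r\le2y,
\]
and the phase in $b$ is $k(d-r)$, with $|d-r|\le y$. By (\ref{W}), $K$ and $b$ have
bounded $C^\tau$ norms on the real line for every $\tau<\beta-2$, and $K$ is
uniformly bounded for $\IM k\ge0$. Both $K(k)$ and $G_0(k)V$ are compact on $C_b$.
For bounded $V$ of compact support this is the Arzel\`a--Ascoli theorem on the
radial compactification of $\R^3$, and the general case follows by approximation
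in operator norm.

Split $V$ at a radius so large that the outer part of $K$ has norm at most
$\frac12$. For $0\le\IM k\le1$ this gives
$\|h\|\le c(\|(1+K)h\|+\|M_kh\|)$. Since $M_k(1+K)=(1+G_0V)M_k$, the Fredholm
alternative shows that
\begin{equation}\label{compare}
\|(1+K(k))^{-1}\|\le c\,\bigl(1+\|(1+G_0(k)V)^{-1}\|\bigr)
\end{equation}
whenever the inverse on the right exists. It exists for real $k\ne0$. Moreover
$\|(G_0(k)V)^2\|\to0$ as $k\to\pm\infty$. For bounded $V$ of compact support this
follows from the $O(1/|k|)$ bound for $G_0(k)$ between $L^2$ spaces of bounded sets
\cite{Agmon}, and in general again by approximation. So $(1+K)^{-1}$ has bounded
local $C^m$ norms for real $k$ away from zero. If zero is regular, this holds on
all of $\R$, and the lemma follows with $\phi=0$.

Suppose now that zero is not regular, so that $m+3<\beta-2$. Let $\Pi$ be the
orthogonal projection onto $\ker H$. By the spectral theorem,
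$\frac12\mu^2G(i\mu)\to\Pi$ as $\mu\downarrow0$, strongly as operators from $L^2$ to
$D(H)\subset C_b$. From $(1+G_0V)^{-1}=1-GV$ and (\ref{compare}) we get
$\|(1+K(i\mu))^{-1}\|\le c\mu^{-2}$. Let $P(k)$ be the Taylor polynomial of degree
five of $1+K(k)$ at zero. Then $1+K-P=O(|k|^{m+3})$ for $\IM k\ge0$, and hence
$\|P(i\mu)^{-1}\|\le c\mu^{-2}$. By the analytic Fredholm theorem, $k^2P(k)^{-1}$ is
holomorphic near zero. Division by $k$ of a function vanishing at zero costs one
derivative, so
\[
Q(k):=k^2(1+K)^{-1}=\bigl[1+k^2P^{-1}\cdot k^{-2}(1+K-P)\bigr]^{-1}k^2P^{-1}
\]
is $C^{m+1}$ for real $k$ near zero. The same formula shows that $Q(i\mu)\to Q(0)$.
Therefore
\[
M_0Q(0)b(0)=-\lim_{\mu\downarrow0}\mu^2(1-G(i\mu)V)M_{i\mu}b(0)=2\,\Pi VG_0(0)\Psi .
\]
This vanishes, because every $\chi\in\ker H$ satisfies $G_0(0)V\chi=-\chi$ and is
orthogonal to $\Psi$. It follows that $f=Qb/k$ is $C^m$ near zero.

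It remains to study $\phi$, which solves $\phi=-G_0(0)V\phi$. By (\ref{W}), any
bounded solution of this equation equals $-(2\pi r)^{-1}\int V\phi+O(r^{-2})$ at
infinity. It thus belongs to $\ker H$ exactly when $\int V\phi=0$. Put
\begin{equation}\label{F0}
F_0(k)=k\Psi-VM_kf(k),\qquad\text{so that}\qquad kG(k)\Psi=G_0(k)F_0(k).
\end{equation}
Pairing $F_0+VG_0F_0=k\Psi$ with $\chi\in\ker H$ gives
$\langle V\chi,(G_0(k)-G_0(0))F_0(k)\rangle=0$. In the expansion of the kernel, the
constant $ik/2\pi$ drops out since $\int V\chi=0$. Dividing by $k^2$ and letting
$k\to0$, we obtain by dominated convergence
\begin{equation}\label{orth}
\iint(V\chi)^*(\bx)\,|\bx-\by|\,(V\phi)(\by)\,d^3x\,d^3y=0
\qquad\text{for all }\chi\in\ker H .
\end{equation}
Consider the space of all bounded solutions $\phi$ which satisfy (\ref{orth}). If
$\int V\phi=0$ for one of them, we may take $\chi=\phi$. By Fourier transformation
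the integral in (\ref{orth}) is then $-2\pi\|\phi\|_2^2$, so $\phi=0$. Hence the space
has dimension at most one. It is invariant under complex conjugation, and the
lemma follows.
\end{proof}

Put $F(k,\by)=(1+k^2/2)^{-2}F_0(k)(\by)$. Lemma \ref{resolvent} gives
\begin{equation}\label{F}
[F(\cdot,\by)]_\alpha(k)\le c\jp k^{-3}\jp y^\alpha W(\by)\qquad(0\le\alpha\le m).
\end{equation}
Since $\Psi\in\mathcal H_{ac}$, Stone's formula and (\ref{F0}) yield
$\psi_t=(2\pi i)^{-1}\int_\R e^{-ik^2t/2}G_0(k)F(k)\,dk$. In other words,
\begin{equation}\label{rep}
r\psi_t(r\omega)=\frac1{i\sqrt{2\pi}}\int_\R e^{ikr-ik^2t/2}A(k,\bx)\,dk,
\end{equation}
where
\[
A=(2\pi)^{-3/2}\int EF\,d^3y,\qquad E=\frac rd\,e^{ik(d-r)} .
\]
With $y_\perp^2=y^2-(\omega\cdot\by)^2$, define
\begin{align*}
a(k,\omega)&=(2\pi)^{-3/2}\int e^{-ik\omega\cdot\by}F\,d^3y,\\
a_1(k,\omega)&=(2\pi)^{-3/2}\int e^{-ik\omega\cdot\by}
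\bigl(\omega\cdot\by+\tfrac i2ky_\perp^2\bigr)F\,d^3y,
\end{align*}
and $p=a_1-\frac i2ka''$. Primes denote derivatives in $k$. By (\ref{W}) and
(\ref{F}), $a$ is jointly $C^2$, $p$ is continuous, and
$|a|+|a'|+|a''|+|p|\le c\jp k^{-2}$. Differentiation under the integral shows that
$a_1=-\frac i{2k}\Delta_\omega a$, where $\Delta_\omega$ is the Laplacian on $S^2$.
Together with (\ref{GFT}) and the intertwining property, this gives for $k>0$
\begin{equation}\label{ap}
a=k\,g(k\omega),\qquad p=-\tfrac i2k^2(\Delta g)(k\omega).
\end{equation}
In particular $g\in C^2(\R^3\setminus\{0\})$.

\begin{lemma}\label{amplitude}
For large $r$, all real $k$, $0\le\alpha\le m$ and $j=1,2$,
\begin{gather}
[A]_m(k)\le c\jp k^{-3},\qquad
[\partial_rA]_\alpha(k)\le c\jp k^{-2}r^{-\min(2,\,m-\alpha)},\label{A1}\\
|A-a-a_1/r|\le c\jp k^{-3}\Bigl(\frac{\jp k}r\Bigr)^{m/2},\qquad
|\partial_k^j(A-a)|\le c\jp k^{-3}\Bigl(\frac{\jp k}r\Bigr)^{(m-j)/2}.\label{A2}
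\end{gather}
\end{lemma}

\begin{proof}
As $|d-r|\le y$, taking a $C^\alpha$ norm of the product of $F$ with
$e^{ik(d-r)}$ or $e^{-ik\omega\cdot\by}$ costs a factor $\jp y^\alpha$, just as in
(\ref{F}). So the bound on $A$ follows from (\ref{W}).

Consider the region $y>r/2$. Here $|\partial_rE|\le c\jp k(r/d+r/d^2)$, and
(\ref{W}) gives
\[
\int_{y>r/2}\jp y^\alpha\Bigl(1+\frac rd+\frac r{d^2}\Bigr)W\,d^3y\le cr^{\alpha-m}.
\]
The region thus contributes at most $c\jp k^{-2}r^{\alpha-m}$ to
$[\partial_rA]_\alpha$, at most $c\jp k^{-3}r^{j-m}$ to $\partial_k^jA$ and
$\partial_k^ja$ for $j=0,1,2$, and at most $c\jp k^{-2}r^{1-m}$ to $a_1/r$. All of
these are within the stated bounds.

For $y\le r/2$ put $\delta=d-r+\omega\cdot\by=y_\perp^2/(d+r-\omega\cdot\by)$. Then
$0\le\delta\le y^2/r$ and
\[
\delta=\frac{y_\perp^2}{2r}+O\Bigl(\frac{y^3}{r^2}\Bigr),\qquad
\frac rd=1+\frac{\omega\cdot\by}r+O\Bigl(\frac{y^2}{r^2}\Bigr),
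\]
\[
\partial_r(d-r)=-\frac\delta d,\qquad
\partial_r\frac rd=\frac{y^2-r\,\omega\cdot\by}{d^3}.
\]
Hence $[F\partial_rE]_\alpha\le c\jp k^{-2}r^{-2}\jp y^{\alpha+2}W$. Since
$r^{-2}\jp y^{\alpha+2}\le c\jp y^mr^{-\min(2,m-\alpha)}$, we obtain (\ref{A1}).

Now write $E=e^{-ik\omega\cdot\by}(1+S)$, where $S=(r/d)e^{ik\delta}-1$, and put
$\xi=\jp k\jp y^2/r$. The expansions above show that
\begin{gather*}
|\partial_k^lS|\le c\jp y^l\min(1,\xi)\qquad(l=0,1,2),\\
\bigl|S-r^{-1}(\omega\cdot\by+\tfrac i2ky_\perp^2)\bigr|\le c\min(\xi,\xi^2).
\end{gather*}
Use $\min(1,\xi)\le\xi^{(m-j)/2}$ and $\min(\xi,\xi^2)\le\xi^{m/2}$. In each case the
remaining integral is $\int\jp y^mW<\infty$, and (\ref{A2}) follows.
\end{proof}

The integral (\ref{rep}) will be evaluated by stationary phase, with the limited
regularity at our disposal. For $0<s\le1$ let
\[
T_sh(v)=\Bigl(\frac i{2\pi s}\Bigr)^{1/2}\int_\R e^{-iz^2/2s}h(v+z)\,dz .
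\]

\begin{lemma}\label{phase}
Let $1<\alpha<3$, $\alpha\ne2$, and $[h]_\alpha(k)\le\jp k^{-\alpha}$ for all $k$. Then
\[
|T_sh(v)-h(v)+\tfrac i2s\,h''(v)|\le c\,s^{\alpha/2}\jp v^{-\alpha},
\]
where the term with $h''$ is omitted if $\alpha<2$.
\end{lemma}

\begin{proof}
The Fourier transform of a compactly supported $C^\alpha$ function is
$O(\lambda^{-\alpha})$ at frequency $\lambda$. By a change of variables, the same bound
holds for a smooth phase $\lambda\Phi$ with $\Phi'$ bounded away from zero.

Let $\zeta\in C_c^\infty(-1,1)$ equal one near zero, and let $P$ be the Taylor
polynomial of $h(v+\cdot)$ of degree $\lfloor\alpha\rfloor$. Split $h(v+z)$ into
$\zeta P$, $\zeta\,(h(v+z)-P)$ and $(1-\zeta)h(v+z)$. By ordinary stationary phase,
the first part gives the stated main terms up to $O(s^2\jp v^{-\alpha})$.

Cut the second part smoothly into a piece with $|z|\le2\sqrt s$, which contributes
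$O(s^{\alpha/2}\jp v^{-\alpha})$, and dyadic pieces with $|z|\sim\varrho=2^l\sqrt s$.
After rescaling by $\varrho$, such a piece has $C^\alpha$ norm
$O(\varrho^\alpha\jp v^{-\alpha})$, and $\lambda=\varrho^2/s$. It contributes at most
\[
cs^{-1/2}\varrho^{1+\alpha}(\varrho^2/s)^{-\alpha}\jp v^{-\alpha}
=c\,2^{l(1-\alpha)}s^{\alpha/2}\jp v^{-\alpha},
\]
which is summable over $l\ge0$.

Cut the third part into pieces of unit length around the integers $l$, for which
$\lambda=\jp l/s$. They contribute at most
$cs^{\alpha-1/2}\sum_l\jp l^{-\alpha}\jp{v+l}^{-\alpha}\le cs^{\alpha/2}\jp v^{-\alpha}$.
\end{proof}

\begin{lemma}\label{flux}
For each $\omega$, the functions $J_R(v)=v^2\rho_R(v\omega)$ have the profile
$(a(\cdot,\omega),p(\cdot,\omega))$, with constants independent of $\omega$.
\end{lemma}

\begin{proof}
We first look at $k=0$, where $F(0,\cdot)=-V\phi$ and
$A(0,\bx)=(2\pi)^{-1/2}r\phi(\bx)$. If $\phi=0$, then $p(0,\omega)=0$ and
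$\partial_rA(0,\bx)=0$, and we put $\nu=0$. Otherwise
$a(0,\omega)=-(2\pi)^{-3/2}\int V\phi$ is a nonzero constant, and for large $r$ we put
$\nu(\bx)=\partial_rA(0,\bx)/A(0,\bx)$. This function is real by Lemma
\ref{resolvent} and is $O(r^{-2})$ by Lemma \ref{amplitude}. In both cases
\[
B=\partial_rA-\nu A
\]
vanishes at $k=0$ and obeys the same bound (\ref{A1}) as $\partial_rA$.

Let $r=R$, $t\ge1$, $v=R/t$, $s=1/t=v/R$, and $u=T_sA(v)$. By (\ref{A1}) we may
differentiate (\ref{rep}) under the integral. A partial integration gives
$T_s(ikA)=ivT_sA+sT_sA'$. Therefore
\[
\begin{pmatrix}r\psi_t\\\partial_r(r\psi_t)\end{pmatrix}
=\frac{e^{iR^2/2t}}{i\sqrt{it}}
\begin{pmatrix}u\\(iv+\nu)u+sT_sA'+T_sB\end{pmatrix}.
\]
We have $R^2\,\omega\cdot\bj=\IM(r\psi_t)^*\partial_r(r\psi_t)$, and the real term $\nu$
does not contribute. Thus
\[
J_R=|u|^2+R^{-1}\IM u^*w,\qquad w=T_sA'+\frac Rv\,T_sB .
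\]

Lemma \ref{phase} with $\alpha=m$, followed by (\ref{A2}), gives
\[
u=A-\frac{iv}{2R}A''+O(s^{m/2}\jp v^{-m})=a+\frac pR+O(R^{-m/2}\jp v^{-m/2}).
\]
With $\alpha=m-1=2\theta$ it gives
\begin{align*}
T_sA'&=A'+O(s^\theta\jp v^{-2\theta})=a'+O(R^{-\theta}\jp v^{-\theta}),\\
T_sB&=B+O(R^{-1}s^\theta\jp v^{-2\theta}).
\end{align*}
Finally, $B(0)=0$ and (\ref{A1}) with $\alpha=\theta$ imply
$|B(v)|\le cR^{-1-\theta}\min(v^\theta,v^{-2})$. Hence
$(R/v)|T_sB|\le cR^{-\theta}v^{\theta-1}\jp v^{-2\theta}$, and (\ref{uw}) follows.
\end{proof}

\begin{corollary}\label{Tone}
Parts {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main} hold with $T=1$.
\end{corollary}

\begin{proof}
By (\ref{ap}), $|a|^2=v^2|g|^2$ and
\[
2\RE a^*p+\IM a^*a'=v^2\bigl(v\IM g^*\Delta g+\IM g^*\partial_vg\bigr)=v^2\rho^{(1)} .
\]
Both functions are $O(\jp v^{-4})$, so the region $v>R$ is negligible, and (a) follows
by integrating (\ref{m1}) over $\omega$.

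At a zero of $g$ we have $a'=v\partial_vg$, so the two definitions of $\gamma$ agree.
The convergence in (\ref{m2}) is bounded uniformly in $\omega$ and therefore holds in
$L^1(S^2)$. This proves (b).

For (c), the errors in (\ref{uw}) are $o(R^{-1})$ and $o(1)$ uniformly on the support
of $\eta$. There (\ref{square}) gives
\[
R^2\rho_R=|Rg+q+o(1)|^2-\tfrac14|\partial_vg+g/v|^2+o(1),\qquad q=\frac{p-ia'/2}v .
\]
In particular $\rho_R<0$ only where $g=O(1/R)$. Use a partition of unity, and near
each zero take as coordinates $\RE g$, $\IM g$ and a function $\ell$ which is arc
length on the nodal line. On that line the volume element is $D^{-1}d^2g\,d\ell$.
Substitute $z=Rg$. By dominated convergence, the limit in (c) is
\[
\int_{\{g=0\}}\frac{\eta\,d\ell}D\int_{\mathbb C}
\bigl(\tfrac14|\partial_vg|^2-|z+q|^2\bigr)_+d^2z ,
\]
and the inner integral equals $\frac\pi{32}|\partial_vg|^4$.
\end{proof}

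To pass to arbitrary $T$, we show that a bounded time interval contributes less
than $R^{-3}$.

\begin{lemma}\label{finite}
For every $T_0\ge1$,
\[
\int_{-T_0}^{T_0}dt\int_{\partial B_R}|\bj\cdot\bn|\,d\sigma=O(R^{-4}).
\]
\end{lemma}

\begin{proof}
By (\ref{rep}) and (\ref{A1}), at $r=R$ both $r\psi_t$ and $\partial_r(r\psi_t)$ have the
form $\int e^{ikR-ik^2t/2}h(k)\,dk$ with $[h]_2(k)\le c\jp k^{-2}$. Split $h$ with the
cutoff $\zeta(2T_0k/R)$, where $\zeta$ is as in the proof of Lemma \ref{phase}. On the
support of the cutoff the derivative of the phase is at least $R/2$, and two
partial integrations give $O(R^{-2})$. The rest of $h$ is supported in $|k|\ge cR$.
Take $k^2/2$ as the variable on each half line. By Plancherel's theorem, the
squared $L^2(dt)$ norm of this part is at most
$c\int_{|k|\ge cR}|h|^2|k|^{-1}dk=O(R^{-4})$. Both functions thus have norm $O(R^{-2})$
in $L^2(-T_0,T_0)$, uniformly in $\omega$. The Schwarz inequality completes the proof.
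\end{proof}

Corollary \ref{Tone} and Lemma \ref{finite} prove (a), (b) and (c).

For (d), take a nonzero state $\psi^0=f_0(H)\chi_0$ with $f_0\in C_c^\infty(0,\infty)$
and $\chi_0\in C_c^\infty(\R^3)$. By the Helffer--Sj\"ostrand formula, smooth compactly
supported functions of $H$ preserve polynomially weighted $L^2$ spaces. So $\psi^0$,
and any polynomial in $H$ applied to it, is admissible. Let $h$ be its outgoing wave
function, and choose $\bv_0\ne0$ with $h(\bv_0)\ne0$. For real $\lambda$ put
\[
\psi=\bigl((H-v_0^2/2)+\lambda(H-v_0^2/2)^2\bigr)\psi^0 .
\]
On the sphere $v=v_0$ we then have $g=0$ and $\partial_vg=v_0h$. Where $h\ne0$ on this
sphere, $\gamma=\gamma|_{\lambda=0}-\lambda v_0^2$. Choose $\lambda$ so that
$\gamma(\bv_0)=\frac12$. By continuity, the integrand in (\ref{kappa}) is positive on
an open set of directions. This finishes the proof of Theorem \ref{main}.

\begin{remark}
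The theorem does not cover the more slowly decaying potentials for which limit
statements are known \cite{AP,Nagao}, in particular the Coulomb potential. We do
not know whether the decay exponents $4$ and $7$ are optimal. Formula (\ref{kappa})
contains second derivatives of $g$, and decay faster than $|\bx|^{-4}$ is the
condition under which \cite{TDM} provides two momentum derivatives of the
generalized eigenfunctions.
\end{remark}

\begin{remark}
Part (b) gives the exact accuracy of the flux as a Bohmian exit distribution. Let
$\|\psi\|_2=1$ and $T=0$, and let $\mu_R$ be the signed measure
$\bj\cdot\bn\,d\sigma\,dt$ on $\partial B_R\times(0,\infty)$. Suppose that the Bohmian
flow exists and is equivariant, and that the positive part $\mu_R^+$ is the
expected number of outward crossings; see \cite{BDGPZ,DDGZ2} for these properties
under smoothness assumptions. Let $\pi_R$ be the distribution of the place and
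time of first exit, restricted to trajectories starting in $B_R$. Then
$\pi_R\le\mu_R^+$. Since $\int_{B_R}|\psi_t|^2\to0$ as $t\to\infty$, both $\pi_R$ and
$\mu_R$ have total mass $\int_{B_R}|\psi|^2$. In the total variation norm, therefore,
\[
\|\pi_R-\mu_R\|=2N_R(\R^3)=2\kappa(\R^3)R^{-3}+o(R^{-3}).
\]
The flux thus describes the first exit with an error $O(R^{-3})$, whereas the
limiting distribution $|g|^2$ is in general accurate only to order $R^{-1}$.
\end{remark}

\end{document}
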